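\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\proofname}{\bf Proof}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\oinf}{\mathcal{O}_{\infty}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dimc}{\dim^{\mathrm{c}}_{\mathrm{Rok}}}
\newcommand{\cstar}{\ensuremath{\mathrm{C}^*}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}

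\title{Rokhlin dimension with commuting towers for compact group actions on
Kirchberg algebras and equivariant $KK$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first compute the Rokhlin dimension with commuting towers of an arbitrary
action of a second countable compact group on a unital Kirchberg algebra. It is
infinite unless the action is isometrically shift-absorbing, and in that case it
is determined by the order of nilpotence of an explicit class in equivariant
$KL$-theory. We then turn to compact Lie groups. We characterize finiteness of
the dimension by an Atiyah--Segal type condition, and we show that every
nontrivial compact Lie group realizes every value, both on Kirchberg algebras and
on simple AH algebras.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Rokhlin dimension measures how far an action on a \cstar-algebra is from having
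the Rokhlin property \cite{Iz}. It was defined for finite groups by Hirshberg,
Winter and Zacharias \cite{HWZ}, and for compact groups by Gardella \cite{Ga}.
There are two versions, according to whether the towers are required to commute.
On Kirchberg algebras the version without this requirement carries little
information: it is at most one for every pointwise outer action of a finite group
\cite{Ga}. The version with commuting towers, written $\dimc$, has much stronger
consequences for the action and for the crossed product \cite{GHS,Sz}. It is also
much harder to compute.

Atiyah and Segal \cite{AS} proved that a compact Lie group $G$ acts freely on a
compact $G$-manifold if and only if its equivariant $K$-theory is annihilated by
a power of the augmentation ideal $I(G)\subset R(G)$. Hirshberg and Phillips
\cite{HP1} and Gardella \cite{Ga} showed that one implication survives for
\cstar-algebras: if $\dimc(\alpha)<\infty$, then a power of $I(G)$ annihilates
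$K^G_*(A)$. Hirshberg and Phillips \cite{HP2} later used this obstruction to find
actions on simple \cstar-algebras whose dimension is finite and arbitrarily
large. For a general group they obtain estimates rather than exact values. To our
knowledge, the following problems have remained open, even for finite groups
acting on Kirchberg algebras.
\begin{enumerate}
\item Compute $\dimc(\alpha)$ from topological invariants of $\alpha$.
\item Find a converse to the Atiyah--Segal obstruction.
\item Determine which values of $\dimc$ a given group attains on simple
\cstar-algebras.
\end{enumerate}
We solve the first two problems for unital Kirchberg algebras, and the third for
all compact Lie groups.

Let $T$ be the mapping cone of the unital inclusion $\C\to C(G)$, and let
$\pi\in KK^G(T,\C)$ be the class of its canonical character. We write $T^k$ and
$\pi^k\in KK^G(T^k,\C)$ for the $k$-th tensor powers. The group $KL^G$ is the
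equivariant analogue of the quotient of $KK$ by the closure of zero
(Definition \ref{def:KL}).

\begin{theorem}\label{thm:A}
Let $G$ be a second countable compact group and let $\alpha$ be an action of $G$
on a unital Kirchberg algebra $A$. If $\alpha$ is not isometrically
shift-absorbing, then $\dimc(\alpha)=\infty$. If it is, then
\[
\dimc(\alpha)=\min\{d\geq 0\mid 1_A\otimes\pi^{d+1}=0
\text{ in }KL^G(A\otimes T^{d+1},A)\},
\]
where $\min\emptyset=\infty$.
\end{theorem}

No universal coefficient theorem is assumed. For a finite group, isometric
shift-absorption just means pointwise outerness. For Lie groups, finiteness of
the dimension can be read off from $KK^G(A,A)$.

\begin{theorem}\label{thm:B}
Let $G$ be a compact Lie group and let $\alpha$ be an action of $G$ on a unital
Kirchberg algebra $A$. The following are equivalent.
\begin{enumerate}
\item $\dimc(\alpha)<\infty$.
\item $\alpha$ is isometrically shift-absorbing, and $I(G)^N\cdot 1_A=0$ in
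$KK^G(A,A)$ for some $N$.
\end{enumerate}
\end{theorem}

Under additional hypotheses, the second condition can be checked in equivariant
$K$-theory alone (Corollary \ref{cor:K}).

\begin{theorem}\label{thm:C}
Let $G$ be a nontrivial compact Lie group, possibly finite, and let $d\geq0$.
There is an action $\alpha$ of $G$ on a simple unital AH algebra $A$ with no
dimension growth such that $\dimc(\alpha)=d$. The action
$\alpha\otimes\id$ on the Kirchberg algebra $A\otimes\oinf$ also has
$\dimc(\alpha\otimes\id)=d$.
\end{theorem}

The formula can be evaluated in concrete cases. For instance, let $\Z/2$ act on
$\mathcal{O}_{a+b}$ by fixing $a$ generators and changing the sign of the other
$b\geq 1$. The dimension is $2k$ if $|1-a+b|=2^k$, and it is infinite if
$|1-a+b|$ is not a power of two (Example \ref{ex:Z2}).

Our method comes from Kamikawa \cite{Kam}, who followed Dadarlat \cite{D2} in
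computing the homotopy groups of equivariant automorphism groups. His idea is to
treat a family of equivariant $*$-homomorphisms as a single map into
$C(X)\otimes A$, and to extend the Gabe--Szab\'o theorem \cite{GS} to such
codomains. He takes $X$ connected and obtains homotopies. We take
$X=\N\cup\{\infty\}$ and obtain approximate unitary equivalences, as Dadarlat did
in \cite{D1} without a group action. We then build a crossed product of a
Kirchberg algebra which turns one such equivalence into a full system of
commuting towers. The outcome is a criterion for any unital nuclear $G$-algebra
to map equivariantly into the central sequence algebra of $A$
(Theorem \ref{thm:central}).

On the $KK$-theoretic side, the closest earlier work is that of Arano and Kubota
\cite{AK1,AK2}. They derived $KK^G$-theoretic restrictions from continuous
versions of the Rokhlin property, and they compared $I(G)$ with the kernel of the
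forgetful functor on $KK^G$. Proposition \ref{prop:flag} is a form of their
comparison theorem. The order of nilpotence of $\pi$ is an analogue of the
exponent of Mathew, Naumann and Noel \cite{MNN}. What is new in Theorems
\ref{thm:A} and \ref{thm:B} is chiefly the construction of towers from the
vanishing of a class. For stably finite nuclear algebras we prove only that the
formula of Theorem \ref{thm:A} is a lower bound, and we do not claim that the
algebra in Theorem \ref{thm:C} can be chosen AF.

The sections are arranged as follows. Section 1 collects the background and
proves the parametrized existence and uniqueness theorems. Section 2 proves
Theorem \ref{thm:A}. Section 3 proves Theorems \ref{thm:B} and \ref{thm:C} and
treats quasi-free actions on Cuntz algebras.

\section{Preliminaries}

We recall Rokhlin dimension in Section 1.1, equivariant $KK$-theory in
Section 1.2, and the results of Gabe and Szab\'o in Section 1.3. In Section 1.4
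we add a parameter space to these results.

\subsection{Rokhlin dimension}

\begin{notation}
The group $G$ is always second countable and compact. A \emph{$G$-algebra} is a
\cstar-algebra with a point-norm continuous action of $G$. It is assumed
separable, except for the algebras of bounded functions defined next.

Let $(A,\alpha)$ be a unital $G$-algebra and let $Y$ be $\N$ or $[1,\infty)$. Let
$C_{b,\alpha}(Y,A)$ consist of the bounded continuous functions on which $G$ acts
continuously. Set
\[
A_Y=C_{b,\alpha}(Y,A)/C_0(Y,A),\qquad F_Y(A)=A_Y\cap A',\qquad F(A)=F_{\N}(A),
\]
where $A$ is embedded as the constant functions. We abbreviate $C_0(\N,A)$ to
$c_0(A)$. For unital equivariant maps $\phi,\psi:C\to A$, we write
$\phi\approx_G\psi$ if they are approximately unitarily equivalent by
$G$-invariant unitaries.
\end{notation}

\begin{definition}[\cite{HWZ,Ga}]
Let $G$ act on $C(G)$ by left translation. We have $\dimc(\alpha)\leq d$ if there
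are equivariant completely positive contractive order zero maps
$\psi_0,\dots,\psi_d:C(G)\to F(A)$ with pairwise commuting ranges and
$\sum_i\psi_i(1)=1$.
\end{definition}

Let $E_d=G*\dots*G$ be the join of $d+1$ copies of $G$, with the diagonal action.
We write its points as $\sum_i t_ig_i$.

\begin{lemma}[cf. \cite{HP1,Ga,GHS}]\label{lem:join}
Let $X_0,\dots,X_d$ be compact metrizable $G$-spaces and let $F$ be a unital,
possibly nonseparable, $G$-algebra. There is a unital equivariant
$*$-homomorphism $C(X_0*\dots*X_d)\to F$ if and only if there are equivariant
completely positive contractive order zero maps $\psi_i:C(X_i)\to F$ with
commuting ranges and $\sum_i\psi_i(1)=1$. In particular, $\dimc(\alpha)\leq d$ if
and only if there is a unital equivariant $*$-homomorphism $C(E_d)\to F(A)$.
\end{lemma}

\begin{proof}
By \cite{WZ}, the map $\psi_i$ corresponds canonically to a $*$-homomorphism on
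$C_0((0,1]\times X_i)$. Equivalently, it corresponds to a unital
$*$-homomorphism on the functions on the closed cone over $X_i$. A commuting
family thus corresponds to a unital $*$-homomorphism on the functions on the
product of the cones. The relation $\sum_i\psi_i(1)=1$ says that it factors
through the subset where the heights add up to $1$. This subset is the join.
\end{proof}

\subsection{Equivariant $KK$-theory and $KL$-theory}

We write the Kasparov product as a composition $\circ$, in the same order as for
maps, and the exterior product as $\otimes$. The identity class of $B$ is $1_B$.
If $B$ is unital, then $u_B\in KK^G(\C,B)=K_0^G(B)$ is the class of the unit. A
class $x\in KK^G(C,B)$ is \emph{unital} if $x\circ u_C=u_B$.

The category $KK^G$ is $R(G)$-linear and triangulated, and tensor products are
exact \cite{Kas,MN}. Mapping cone sequences give exact triangles, and so do
extensions with an equivariant completely positive contractive section. Such a
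section exists when the quotient is separable and nuclear: take a Choi--Effros
section and average it over $G$.

\begin{definition}\label{def:KL}
For $G$-algebras $P$ and $B$, let $Z^G(P,B)$ be the group of all
$z\in KK^G(P,B)$ for which there is $y\in KK^G(P,c_0(B))$ with
$[\ev_n]\circ y=z$ for every $n\in\N$. Set $KL^G(P,B)=KK^G(P,B)/Z^G(P,B)$.
\end{definition}

For the trivial group, $Z^G(P,B)$ is the closure of zero in the Kasparov group
\cite[Theorem 3.5]{D1}. Directly from the definition,
\begin{equation}\label{eq:ideal}
Z^G(P,B)\circ KK^G(P',P)\subset Z^G(P',B).
\end{equation}

\begin{definition}
Let $G$ be a compact Lie group. A $G$-algebra is \emph{finitely built} if it
belongs to the thick subcategory of $KK^G$ generated by the algebras $C(G/H)$,
where $H$ runs over the closed subgroups.
\end{definition}

\begin{lemma}\label{lem:fb}
Let $G$ be a compact Lie group and let $P$ be finitely built.
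\begin{enumerate}
\item If $Q$ is finitely built, then so is $P\otimes Q$.
\item The functor $KK^G_*(P,-)$ commutes with sequential inductive limits. In
particular, $Z^G(P,B)=0$ for every $B$.
\item If $K_*^H(B)$ is annihilated by a power of $I(G)$ for each closed subgroup
$H$, then so is $KK^G_*(P,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed smooth $G$-manifold $M$ is a finite $G$-CW complex \cite{Il}. Hence
$C(M)$ is finitely built. So is $C_0(\mathrm{T}M)$, where $\mathrm{T}M$ is the
tangent bundle, because it is the kernel of the restriction from the disc bundle
to the sphere bundle. Taking $M=G/H\times G/L$ gives (1).

The remaining properties pass to retracts and along exact triangles, so we may
assume $P=C(M)$ with $M=G/H$. Kasparov's duality \cite[Section 4]{Kas} is a
natural $R(G)$-linear isomorphism
\[
KK_*^G(C(M),B)\cong K_*^G(C_0(\mathrm{T}M)\otimes B).
\]
This gives the first part of (2). It follows that
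$KK^G(P,c_0(B))=\bigoplus_nKK^G(P,B)$, which gives the second part. Under the
hypothesis of (3), a power of $I(G)$ annihilates $K^G_*(Q\otimes B)$ for
$Q=C(G/L)$, since this group is $K_*^L(B)$. The same therefore holds for every
finitely built $Q$, and in particular for $Q=C_0(\mathrm{T}M)$.
\end{proof}

\subsection{Isometrically shift-absorbing actions}

\begin{definition}[{\cite[Definition 3.7]{GS}}]
An action on a unital algebra $A$ is \emph{isometrically shift-absorbing} if there
is an equivariant linear map $\fs:(L^2(G),\lambda)\to F(A)$ with
$\fs(\xi)^*\fs(\eta)=\langle\xi,\eta\rangle1$, where $\lambda$ is the left
regular representation. A \emph{$G$-Kirchberg algebra} is a unital Kirchberg
algebra with an isometrically shift-absorbing action.
\end{definition}

The tensor product of a $G$-Kirchberg algebra with a simple unital nuclear
$G$-algebra is again a $G$-Kirchberg algebra. If $G$ is finite, an action on a
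Kirchberg algebra is isometrically shift-absorbing if and only if it is pointwise
outer \cite[Theorem 3.15]{GS}.

\begin{theorem}[{\cite[Theorems 3.13, 5.6, 5.8 and Corollary 6.4]{GS}}]
\label{thm:GS}
Let $C$ be a unital nuclear $G$-algebra and let $(B,\beta)$ be a $G$-Kirchberg
algebra.
\begin{enumerate}
\item There is a unital equivariant embedding of $C$ into a $G$-Kirchberg algebra
which is a $KK^G$-equivalence.
\item Every unital class in $KK^G(C,B)$ is the class of a unital equivariant
embedding.
\item If two unital equivariant embeddings $\phi,\psi:C\to B$ have the same class,
then $\phi\approx_G\psi$.
\item If $C$ is a $G$-Kirchberg algebra, then every invertible unital class in
$KK^G(C,B)$ is the class of an equivariant isomorphism.
\end{enumerate}
\end{theorem}

\begin{remark}
Statement (1) follows from its stable version by cutting down by the image of the
unit. In \cite{GS}, statements (2) and (3) involve cocycles and asymptotically
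invariant unitaries. Compactness of $G$ removes them, as in
\cite[Section 1.4]{Kam}. An almost invariant unitary is close to an invariant
one, by averaging and polar decomposition. If $(\phi,v)$ is a unital cocycle
embedding with a unital class, then the uniqueness theorem with domain $\C$ gives
a unitary $w$ with $\max_g\|wv_g\beta_g(w)^*-1\|<1$. Averaging shows that $v$ is
a coboundary, so a unitary conjugate of $\phi$ is equivariant and has the same
class.
\end{remark}

\begin{proposition}\label{prop:isa}
Let $\alpha$ be an action on a unital Kirchberg algebra $A$. If
$\dimc(\alpha)<\infty$, then $\alpha$ is isometrically shift-absorbing.
\end{proposition}

\begin{proof}
We use a special case of the main theorem of \cite{Sz}: if $A$ is separable,
$A\cong A\otimes\oinf$ and $\dimc(\alpha)<\infty$, then $\alpha$ is cocycle
conjugate to $\alpha\otimes\id_{\oinf}$. Hence $F(A)\cong F(A\otimes\oinf)$
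equivariantly. Let $d=\dimc(\alpha)$. Write $\oinf$ as an infinite tensor power of
itself and let one factor move to infinity. Together with Lemma \ref{lem:join},
this gives a unital equivariant $*$-homomorphism $C(E_d)\otimes\oinf\to F(A)$,
where $G$ acts trivially on $\oinf$.

Choose linear maps $\fs_0,\dots,\fs_d:L^2(G)\to\oinf$ with
$\fs_i(\xi)^*\fs_j(\eta)=\delta_{ij}\langle\xi,\eta\rangle1$. The formula
\[
\fs(\xi)\Big(\sum_it_ig_i\Big)=\sum_i\sqrt{t_i}\;\fs_i(\lambda_{g_i}^{-1}\xi)
\]
defines an equivariant linear map $\fs:L^2(G)\to C(E_d)\otimes\oinf$ with
$\fs(\xi)^*\fs(\eta)=\langle\xi,\eta\rangle1$.
\end{proof}

\subsection{Gabe--Szab\'o type theorems with parameters}

\subsubsection*{Existence theorem}

Kamikawa \cite[Section 1.4]{Kam} proves the following theorem for connected $X$
and a Kirchberg domain, and a stable version for all $X$. We need the unital
version for a disconnected space. We obtain it by replacing $C(X)$ with a
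Kirchberg algebra that maps into $C(X)\otimes\oinf$.

\begin{theorem}[cf. {\cite[Section 1.4]{Kam}}]\label{thm:ex}
Let $C$ be a unital nuclear $G$-algebra, let $A$ be a $G$-Kirchberg algebra, and
let $X$ be a compact metrizable space with the trivial action. Every unital class
$x\in KK^G(C,C(X)\otimes A)$ is the class of a unital equivariant
$*$-homomorphism.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:GS}(1) for the trivial group, there is a unital Kirchberg
algebra $B_0$ with an invertible unital class in $KK(B_0,C(X)\otimes\oinf)$. By
\cite[Theorem 4.1.1]{Ph}, every class in this group is represented by a full
$*$-homomorphism $B_0\to C(X)\otimes\oinf\otimes\K$. Full properly infinite
projections with the same $K_0$-class are equivalent \cite{Cu}. So our class is
represented by a unital $*$-homomorphism $e:B_0\to C(X)\otimes\oinf$.

Give $B_0$ and $\oinf$ the trivial action. By Theorem \ref{thm:GS}(2), there is a
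unital equivariant embedding $m:\oinf\otimes A\to A$ whose class is inverse to
that of $a\mapsto1\otimes a$. Then
\[
\Lambda=(\id_{C(X)}\otimes m)\circ(e\otimes\id_A):
B_0\otimes A\longrightarrow C(X)\otimes A
\]
is a unital equivariant $*$-homomorphism and a $KK^G$-equivalence. Its domain is a
$G$-Kirchberg algebra. By Theorem \ref{thm:GS}(2), the unital class
$[\Lambda]^{-1}\circ x$ is represented by some $\phi:C\to B_0\otimes A$. The map
$\Lambda\circ\phi$ represents $x$.
\end{proof}

\subsubsection*{Uniqueness theorem}

\begin{theorem}[cf. \cite{D1}]\label{thm:uniq}
Let $B$ and $A$ be $G$-Kirchberg algebras. If two unital equivariant
$*$-homomorphisms $\phi,\psi:B\to A$ have the same class in $KL^G(B,A)$, then
$\phi\approx_G\psi$.
\end{theorem}

\begin{proof}
Choose $y\in KK^G(B,c_0(A))$ with $[\ev_n]\circ y=[\psi]-[\phi]$ for all $n$. Every
coordinate of $y\circ u_B\in K_0^G(c_0(A))=\bigoplus_nK_0^G(A)$ is zero, so
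$y\circ u_B=0$. Let $X=\N\cup\{\infty\}$ and let $i:c_0(A)\to C(X)\otimes A$ be the
inclusion. The class
\[
x=[1_{C(X)}\otimes\phi]+[i]\circ y\in KK^G(B,C(X)\otimes A)
\]
is unital. By Theorem \ref{thm:ex}, it is represented by a unital equivariant
$*$-homomorphism $\Theta=(\Theta_n)_{n\in X}$. We have $[\Theta_n]=[\psi]$ for
$n\in\N$ and $[\Theta_\infty]=[\phi]$. All these maps are injective, since $B$ is
simple. Theorem \ref{thm:GS}(3) gives $\Theta_n\approx_G\psi$ for $n\in\N$ and
$\Theta_\infty\approx_G\phi$. Since $\Theta_n\to\Theta_\infty$ pointwise in norm,
we obtain $\phi\approx_G\psi$.
\end{proof}

\section{A formula for Rokhlin dimension}

\subsection{The obstruction class}

For a unital $G$-algebra $C$, let
\[
T_C=\{f\in C_0([0,\infty),C)\mid f(0)\in\C1\},
\]
and let $\pi_C\in KK^G(T_C,\C)$ be the class of evaluation at $0$. There is an
exact triangle
\begin{equation}\label{eq:tri}
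T_C\xrightarrow{\ \pi_C\ }\C\xrightarrow{\ u_C\ }C\longrightarrow .
\end{equation}
Thus a class $x\in KK^G(P,\C)$ factors through $\pi_C$ if and only if
$u_C\circ x=0$. Likewise, for unital $B$, there is a unital class in $KK^G(C,B)$
if and only if $u_B\circ\pi_C=0$. The algebra $T$ and the class $\pi$ of the
introduction are $T_{C(G)}$ and $\pi_{C(G)}$.

\begin{lemma}\label{lem:cone}
There is an equivariant isomorphism $T_{C(E_d)}\cong T^{d+1}$ which identifies
$\pi_{C(E_d)}$ with $\pi^{d+1}$. Every element of $I(G)^k\subset KK^G(\C,\C)$
factors through $\pi^k$.
\end{lemma}

\begin{proof}
The algebra $T_{C(X)}$ consists of the functions vanishing at infinity on the open
cone $cX=([0,\infty)\times X)/(\{0\}\times X)$, and $\pi_{C(X)}$ is evaluation at
the vertex. The map
\[
cX\times cX'\to c(X*X'),\qquad
(rx,r'x')\mapsto(r+r')\Big(\frac{r}{r+r'}x+\frac{r'}{r+r'}x'\Big)
\]
is an equivariant homeomorphism preserving the vertices. This proves the first
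assertion.

The map $R(G)\to K_0^G(C(G))=\Z$ is the dimension. So each $x\in I(G)$ has the
form $\pi\circ x'$, and
$x_1\cdots x_k=\pi^k\circ(x_1'\otimes\dots\otimes x_k')$.
\end{proof}

A map $C\to F(A)$ makes $A\to A\otimes C$ sequentially split in the sense of
Barlak and Szab\'o \cite{BS}. The next lemma records the consequence in $KK^G$.

\begin{lemma}\label{lem:nec}
Let $A$ and $C$ be unital nuclear $G$-algebras. Suppose that there is a unital
equivariant $*$-homomorphism $C\to F_Y(A)$.
\begin{enumerate}
\item If $Y=\N$, then $1_A\otimes\pi_C\in Z^G(A\otimes T_C,A)$.
\item If $Y=[1,\infty)$, then $1_A\otimes\pi_C=0$ in $KK^G(A\otimes T_C,A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j:A\to A\otimes C$ be the first factor embedding and put $o=1_A\otimes\pi_C$.
Then $[j]\circ o=0$. The hypothesis gives an equivariant $*$-homomorphism
$\Phi:A\otimes C\to A_Y$ such that $\Phi\circ j$ is the canonical inclusion. Set
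\[
Q=\{(b,x)\in C_{b,\alpha}(Y,A)\oplus(A\otimes C)\mid b+C_0(Y,A)=\Phi(x)\}.
\]
The extension
\[
0\to C_0(Y,A)\xrightarrow{\ i\ }Q\xrightarrow{\ p\ }A\otimes C\to0
\]
has a separable nuclear quotient, so it gives an exact triangle. Define
$\tilde\jmath:A\to Q$ by $\tilde\jmath(a)=(a,j(a))$. Since
$[p]\circ[\tilde\jmath]\circ o=0$, there is a class
$y\in KK^G(A\otimes T_C,C_0(Y,A))$ with $[\tilde\jmath]\circ o=[i]\circ y$.

For $t\in Y$, the map $Q\to A$, $(b,x)\mapsto b(t)$, is a left inverse of
$\tilde\jmath$ and extends $\ev_t$. Hence $[\ev_t]\circ y=o$ for all $t$. This
proves (1). In case (2) the algebra $C_0(Y,A)$ is equivariantly contractible, so
$y=0$.
\end{proof}

\subsection{Maps into the central sequence algebra}

We now prove the converse of Lemma \ref{lem:nec}(1) for $G$-Kirchberg algebras.
Theorem \ref{thm:GS} does not apply to the codomain $F(A)$, and we have no
$KK^G$-class from $A\otimes C$ to $A$ that could be lifted. We therefore insert
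between $C$ and $F(A)$ a Kirchberg algebra that is a crossed product by $\Z$. Maps
out of it can be built from a single approximate unitary equivalence.

\begin{lemma}\label{lem:model}
Let $P$ be a nuclear $G$-algebra and let $\xi\in KK^G(P,\C)$. There are a
$G$-Kirchberg algebra $N$, an equivariant automorphism $\rho$ of $N$, and classes
$\varepsilon\in KK^G(N,\C)$ and $q\in KK^G(N,P)$ with the following properties.
\begin{enumerate}
\item $\varepsilon\circ u_N=1$ and
$\varepsilon\circ[\rho]=\varepsilon+\xi\circ q$.
\item Let $G$ act on $D=N\rtimes_\rho\Z$ by extending its action on $N$ and fixing
the implementing unitary. Then $D$ is a $G$-Kirchberg algebra and
$u_D\circ\xi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:GS}(1) to the unitization of $P$. We obtain a $G$-Kirchberg
algebra $N_1$ and an isomorphism $(u_{N_1},\kappa):\C\oplus P\to N_1$ in $KK^G$.
Let $\varepsilon$ and $q$ be the components of its inverse. Then
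\[
\varepsilon\circ u_{N_1}=1,\qquad q\circ u_{N_1}=0,\qquad q\circ\kappa=1_P .
\]
The class $u_{N_1}\circ\xi\circ q$ has square zero and annihilates $u_{N_1}$. So
$1_{N_1}+u_{N_1}\circ\xi\circ q$ is invertible and unital. By
Theorem \ref{thm:GS}(4), it is the class of an equivariant automorphism $\rho_1$
of $N_1$.

Apply Theorem \ref{thm:GS}(1) to $\C$ to get a $G$-Kirchberg algebra $N_2$ with
$u_{N_2}$ invertible. Give $\oinf$ the trivial action, and let $\tau$ be an
automorphism of $\oinf$ whose nonzero powers are outer, such as an irrational
gauge automorphism. Put
\[
N=N_1\otimes\oinf\otimes N_2,\qquad\rho=\rho_1\otimes\tau\otimes\id .
\]
The inclusion $N_1\to N$ is a unital $KK^G$-equivalence which intertwines $\rho_1$
and $\rho$. We transport $\varepsilon$, $q$ and $\kappa$ along it. Then
$[\rho]=1_N+u_N\circ\xi\circ q$, which gives (1).

The nonzero powers of $\rho_1\otimes\tau$ are outer. By \cite{Ki}, the unital
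nuclear algebra $(N_1\otimes\oinf)\rtimes_{\rho_1\otimes\tau}\Z$ is simple. Its
tensor product with $N_2$ is $D$, so $D$ is a $G$-Kirchberg algebra. Let
$\iota:N\to D$ be the inclusion. The implementing unitary is invariant, so
$[\iota]\circ[\rho]=[\iota]$. This says that $u_D\circ\xi\circ q=0$. Composing
with $\kappa$ gives $u_D\circ\xi=0$.
\end{proof}

\begin{theorem}\label{thm:central}
Let $A$ be a $G$-Kirchberg algebra and let $C$ be a unital nuclear $G$-algebra.
There is a unital equivariant $*$-homomorphism $C\to F(A)$ if and only if
$1_A\otimes\pi_C=0$ in $KL^G(A\otimes T_C,A)$.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{lem:nec}(1). Suppose that
$1_A\otimes\pi_C\in Z^G(A\otimes T_C,A)$. Let $N,\rho,\varepsilon,q$ and $D$ be
given by Lemma \ref{lem:model} for $P=T_C$ and $\xi=\pi_C$. Since
$u_D\circ\pi_C=0$, the triangle \eqref{eq:tri} provides a unital class in
$KK^G(C,D)$. By Theorem \ref{thm:GS}(2), there is a unital equivariant embedding
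$C\to D$. It remains to map $D$ into $F(A)$.

The class $1_A\otimes\varepsilon\in KK^G(A\otimes N,A)$ is unital, so it is
represented by a unital equivariant embedding $\sigma:A\otimes N\to A$. By
Lemma \ref{lem:model}(1) and \eqref{eq:ideal},
\[
[\sigma\circ(\id_A\otimes\rho)]-[\sigma]
=(1_A\otimes\pi_C)\circ(1_A\otimes q)\in Z^G(A\otimes N,A).
\]
Theorem \ref{thm:uniq} gives $\sigma\approx_G\sigma\circ(\id_A\otimes\rho)$. Hence
there is an invariant unitary $w\in A_{\N}$ such that
\[
w\,\sigma(a\otimes b)\,w^*=\sigma(a\otimes\rho(b))\qquad(a\in A,\ b\in N).
\]
Taking $a=1$, we see that $b\mapsto\sigma(1\otimes b)$ and $w$ form a covariant
representation of $(N,\rho)$. Taking $b=1$, we see that $w$ commutes with
$\sigma(A\otimes1)$. So we obtain a unital equivariant $*$-homomorphism
\[
\Psi:D\to A_{\N}\cap\sigma(A\otimes1)'.
\]
Finally, the map $a\mapsto\sigma(a\otimes1)$ has class
$1_A\otimes(\varepsilon\circ u_N)=1_A$. By Theorem \ref{thm:GS}(3), there is an
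invariant unitary $v\in A_{\N}$ with $v\sigma(a\otimes1)v^*=a$ for all $a\in A$.
The map $\operatorname{Ad}v\circ\Psi$ takes values in $F(A)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:A}]
The first assertion is Proposition \ref{prop:isa}. For the second, apply
Theorem \ref{thm:central} to $C=C(E_d)$ and use Lemmas \ref{lem:join} and
\ref{lem:cone}.
\end{proof}

In particular, $\dimc$ is an invariant of the $KK^G$-equivalence class of a
$G$-Kirchberg algebra, and it does not depend on the class of the unit.

\begin{corollary}\label{cor:formula}
Let $(A,\alpha)$ be a $G$-Kirchberg algebra.
\begin{enumerate}
\item If $G$ is a Lie group and $A$ is finitely built, then $\dimc(\alpha)\leq d$
if and only if $1_A\otimes\pi^{d+1}=0$ in $KK^G(A\otimes T^{d+1},A)$.
\item If $G=\T$ or $G=SU(2)$, then $\dimc(\alpha)\leq d$ if and only if
$e^{d+1}\cdot1_A=0$ in $KL^G(A,A)$. Here $e=\dim V-[V]$, where $V$ is the defining
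representation.
\end{enumerate}
\end{corollary}

\begin{proof}
The algebra $T$ is finitely built by \eqref{eq:tri}, so (1) follows from
Lemma \ref{lem:fb}(1) and (2). In (2), the group $G$ is the unit sphere of $V$,
and so $T=C_0(V)$. The Thom isomorphism $\C\cong C_0(V)$ in $KK^G$ identifies
$\pi$ with the Euler class of $V$, which is $e$ up to a unit of $R(G)$.
\end{proof}

\section{Finiteness and values for compact Lie groups}

From now on, $G$ is a compact Lie group. Finite groups are included.

\subsection{A converse to the Atiyah--Segal obstruction}

We first pass from $KL^G$ to $KK^G$, at the cost of doubling the number of towers.

\begin{proposition}\label{prop:double}
Let $(A,\alpha)$ be a unital nuclear $G$-algebra with $\dimc(\alpha)\leq d$. Then
$1_A\otimes\pi^{2d+2}=0$ in $KK^G$, and $I(G)^{2d+2}\cdot1_A=0$ in $KK^G(A,A)$.
\end{proposition}

\begin{proof}
Take a unital equivariant $*$-homomorphism $C(E_d)\to F(A)$. By the Choi--Effros
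theorem and averaging, it lifts to a sequence of equivariant completely positive
contractions $\phi_n:C(E_d)\to A$, $n\geq1$. This sequence is asymptotically
unital, multiplicative and central. After passing to a subsequence, we may assume
that $\|[\phi_n(f),\phi_{n+1}(f')]\|\to0$ for all $f,f'\in C(E_d)$.

For $t\in Y=[1,\infty)$, let $h_n(t)=\max\{0,1-|t-n|\}$, and put
\[
\psi_0(f)(t)=\sum_{n\text{ even}}h_n(t)\phi_n(f),\qquad
\psi_1(f)(t)=\sum_{n\text{ odd}}h_n(t)\phi_n(f).
\]
At each $t$, each sum has at most one nonzero term, and the two indices that can
occur are adjacent. So $\psi_0$ and $\psi_1$ induce equivariant completely
positive contractive order zero maps $C(E_d)\to F_Y(A)$ with commuting ranges and
$\psi_0(1)+\psi_1(1)=1$. Since $E_d*E_d=E_{2d+1}$, Lemma \ref{lem:join} gives a
unital equivariant $*$-homomorphism $C(E_{2d+1})\to F_Y(A)$. Both assertions now
follow from Lemmas \ref{lem:nec}(2) and \ref{lem:cone}.
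\end{proof}

The next proof uses the splitting principle in the manner of \cite{AS}.

\begin{proposition}[cf. \cite{AK2}]\label{prop:flag}
Let $A$ be a $G$-algebra with $I(G)^N\cdot1_A=0$ in $KK^G(A,A)$. Then
$1_A\otimes\pi^{d+1}=0$ in $KK^G$ for some $d$.
\end{proposition}

\begin{proof}
Fix a faithful unitary representation $V$ of $G$, of finite dimension $n$. Let
$M_0$ be the manifold of complete flags in $V$, with its tautological $G$-line
bundles $L_1,\dots,L_n$. The Dolbeault operator of $M_0$ has equivariant index $1$
\cite{At}, so its class is a left inverse of $u_{C(M_0)}$. Hence
$A\to A\otimes C(M_0)$ has a left inverse in $KK^G$.

Put $x_i=1-[L_i]\in K_G^0(M_0)$. For $j\geq1$, the $j$-th elementary symmetric
polynomial in $x_1,\dots,x_n$ is a polynomial in the exterior powers of $V$, and
it has virtual dimension zero. So it comes from $I(G)$. The identity
$\prod_j(x_i-x_j)=0$ then shows that $x_i^n\in I(G)K_G^0(M_0)$. With $k=nN$ we get
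\begin{equation}\label{eq:xk}
x_i^k\in I(G)^NK_G^0(M_0).
\end{equation}

For $i=1,\dots,n$, let $M_i$ be the sphere bundle of the pullback of
$L_i^{\oplus k}$ to $M_{i-1}$. The Thom isomorphism gives an exact triangle
\[
C(M_{i-1})\xrightarrow{\ \mu_i\ }C(M_{i-1})\longrightarrow C(M_i)\longrightarrow,
\]
where $\mu_i$ is multiplication by the pullback of $x_i^k$, up to a unit. By
\eqref{eq:xk}, the class $\mu_i$ lies in
$I(G)^N\cdot KK^G(C(M_{i-1}),C(M_{i-1}))$, and so $1_A\otimes\mu_i=0$. Thus
$A\otimes C(M_{i-1})\to A\otimes C(M_i)$ has a left inverse in $KK^G$. By
induction, so does $A\to A\otimes C(M_n)$.

If $g\in G$ fixes a point of $M_n$, then $g$ acts trivially on $n$ lines which
span $V$. So $G$ acts freely on the closed manifold $M_n$. By the slice theorem,
$M_n$ is covered by finitely many invariant open sets that map equivariantly to
$G$. An invariant partition of unity gives an equivariant map $M_n\to E_d$ for
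some $d$. Therefore $A\to A\otimes C(M_n)$ factors through
$j:A\to A\otimes C(E_d)$, and $[j]$ has a left inverse. Since
$[j]\circ(1_A\otimes\pi^{d+1})=0$, the result follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:B}]
Propositions \ref{prop:isa} and \ref{prop:double} show that (1) implies (2).
Proposition \ref{prop:flag} and Theorem \ref{thm:A} show that (2) implies (1).
\end{proof}

\begin{corollary}\label{cor:K}
Let $(A,\alpha)$ be a $G$-Kirchberg algebra.
\begin{enumerate}
\item Suppose that $A$ is finitely built. Then $\dimc(\alpha)<\infty$ if and only
if $K_*^H(A)$ is annihilated by a power of $I(H)$ for each closed subgroup $H$.
\item Suppose that $G$ has prime order and that $A$ is in the equivariant
bootstrap class. Then $\dimc(\alpha)<\infty$ if and only if $K_*^G(A)$ is
annihilated by a power of $I(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The $I(G)$-adic and $I(H)$-adic topologies on $R(H)$ coincide
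\cite[Corollary 3.9]{Se}. So both conditions are necessary by
Theorem \ref{thm:B}. Sufficiency in (1) follows from Lemma \ref{lem:fb}(3) with
$P=B=A$, together with Theorem \ref{thm:B}.

For (2), let $t$ generate the dual group, so that $I(G)=(1-t)$. Put
$EK(B)=KK_*^G(\C\oplus C(G)\oplus T,B)$. K\"ohler's universal coefficient theorem
\cite{Ko,Me} states that the kernel of
$KK^G(A,B)\to\operatorname{Hom}(EK(A),EK(B))$ is an
$\operatorname{Ext}^1$-group with second variable $EK(B)$, naturally in $B$.
Consequently, a class in $KK^G(A,A)$ that acts as zero on $EK(A)$ has square zero.

Suppose that $(1-t)^N$ annihilates $K_*^G(A)$. The element $1-t$ annihilates
$KK_*^G(C(G),A)$, so $(1-t)^{N+1}$ annihilates $KK_*^G(T,A)$ by \eqref{eq:tri}.
Thus $(1-t)^{N+1}$ annihilates $EK(A)$, and $(1-t)^{2N+2}\cdot1_A=0$. Now apply
Theorem \ref{thm:B}.
\end{proof}

\subsection{Every value occurs}

The exact lower bound comes from the class
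\[
\omega_d=u_{C(E_d)}\circ\pi^d\in KK^G(T^d,C(E_d)),\qquad d\geq1 .
\]

\begin{lemma}\label{lem:omega}
If $G$ is nontrivial, then $\omega_d\neq0$ for every $d\geq1$.
\end{lemma}

\begin{proof}
Suppose that $\omega_d=0$. By \eqref{eq:tri} and Lemma \ref{lem:cone}, we have
$\pi^d=\pi^{d+1}\circ\beta$ for some $\beta\in KK^G(T^d,T^{d+1})$. Tensoring with
$\pi^{k-d}$ shows that $\pi^k$ factors through $\pi^{k+1}$ for every $k\geq d$. So
$\pi^d$ factors through $\pi^{k+1}$, and $u_{C(E_k)}\circ\pi^d=0$, for every
$k\geq d$. By Lemma \ref{lem:cone}, the ideal $I(G)^d$ maps to zero in
$K_G^0(E_k)$ for all these $k$.

Choose $c\in G$ of prime order $p$ and let $H=\langle c\rangle$. Let $t$ be the
character of $H$ with $t(c)=\zeta=e^{2\pi i/p}$. The unit sphere $S^{2m-1}$ of
$t^{\oplus m}$ is a free $H$-manifold. So it maps $H$-equivariantly into a finite
join of copies of $H$, and hence into $E_k$ for large $k$. The kernel of
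$R(H)\to K_H^0(S^{2m-1})$ is generated by $(1-t)^m$. Therefore, for every
$x\in I(G)$, the character value $x(c)^d$ lies in $(1-\zeta)^m\Z[\zeta]$ for all
$m$. As $1-\zeta$ has norm $\pm p$, this forces $x(c)=0$. This is false for
$x=\dim V-[V]$ with $V$ faithful.
\end{proof}

Fix a metric on $E_d$.

\begin{lemma}\label{lem:maps}
For every $\delta>0$ there are equivariant continuous maps
$\theta_1,\dots,\theta_m:E_d\to E_d$ such that
$\{\theta_1(x),\dots,\theta_m(x)\}$ is $\delta$-dense for every $x\in E_d$.
\end{lemma}

\begin{proof}
By compactness, it suffices to find, for given $x,y\in E_d$, one equivariant map
$\theta$ with $\theta(x)=y$. For $d=0$ we use a right translation.

Let $d\geq1$, so that $E_d$ is path connected. Choose $i$ with $t_i(x)>0$, and let
\[
S=\{z\in E_d\mid t_i(z)>0,\ g_i(z)=g_i(x)\}.
\]
The map $(g,s)\mapsto gs$ is a homeomorphism from $G\times S$ onto the open set
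$\{t_i>0\}$. The set $S$ is an open cone, hence contractible. So there is a
continuous map $h:S\times[0,1]\to E_d$ with $h(s,0)=s$ and $h(s,1)=y$. Choose a
compactly supported continuous function $\chi:S\to[0,1]$ with $\chi(x)=1$. Define
$\theta(gs)=g\,h(s,\chi(s))$ on $\{t_i>0\}$, and let $\theta$ be the identity
elsewhere.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:C}]
For each $n\geq1$, choose $\theta_{n,1},\dots,\theta_{n,m_n}$ as in
Lemma \ref{lem:maps} with $\delta=1/n$. By adding copies of the identity map, we
may assume that $\theta_{n,1}=\id$ and $m_n\geq2$. If $d\geq1$ and $\omega_d$ has
finite order $r$, we may also assume that $m_n\equiv1\pmod r$. Put
$k_n=m_1\cdots m_{n-1}$. By Lemma \ref{lem:omega},
\begin{equation}\label{eq:kn}
k_n\omega_d\neq0\qquad\text{for all $n$, provided that }d\geq1 .
\end{equation}
Let $A_n=C(E_d)\otimes M_{k_n}$, with the trivial action on the matrix algebra.
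Let $(A,\alpha)$ be the inductive limit along the unital equivariant embeddings
\[
A_n\to A_{n+1},\qquad
f\mapsto\operatorname{diag}(f\circ\theta_{n,1},\dots,f\circ\theta_{n,m_n}).
\]
This is a unital AH algebra with no dimension growth.

We check that $A$ is simple. A nonzero $f\in A_n$ vanishes nowhere on some closed
ball of radius $1/l$ with $l\geq n$. Its image in $A_l$ contains $f$ as a diagonal
block, so this image also vanishes nowhere on that ball. Its image in $A_{l+1}$
therefore vanishes nowhere on $E_d$, and so it is full. It follows that $A$ is
simple and that $A\otimes\oinf$ is a Kirchberg algebra.

The central subalgebras $C(E_d)\otimes1\subset A_n$ define a unital equivariant
$*$-homomorphism $C(E_d)\to F(A)$. Hence
$\dimc(\alpha\otimes\id)\leq\dimc(\alpha)\leq d$. This finishes the case $d=0$.

Let $d\geq1$, put $B=A\otimes\oinf$, and suppose that
$\dimc(\alpha\otimes\id)\leq d-1$. By Lemma \ref{lem:nec}(1) and \eqref{eq:ideal},
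\[
u_B\circ\pi^d=(1_B\otimes\pi^d)\circ(u_B\otimes1_{T^d})\in Z^G(T^d,B).
\]
Since $T^d$ is finitely built, this group is zero by Lemma \ref{lem:fb}(2). The
inclusion $A\to B$ is a unital $KK^G$-equivalence, so $u_A\circ\pi^d=0$. By
Lemma \ref{lem:fb}(2) again, $u_{A_n}\circ\pi^d=0$ for some $n$. The Morita
equivalence between $A_n$ and $C(E_d)$ carries this class to $k_n\omega_d$. This
contradicts \eqref{eq:kn}.
\end{proof}

\subsection{Quasi-free actions on Cuntz algebras}

\begin{example}\label{ex:qf}
Let $G$ be finite and let $V$ be a faithful unitary representation with
$2\leq\dim V<\infty$. The quasi-free action $\alpha$ on the Cuntz algebra
$A=\mathcal{O}_V$ is pointwise outer \cite{ETW}. Put $f=1-[V]$. The Toeplitz
extension gives an exact triangle
\[
\C\xrightarrow{\ f\ }\C\xrightarrow{\ u_A\ }A\xrightarrow{\ \partial\ }
\]
with $\partial\in KK^G_1(A,\C)$; see \cite{Pi} and \cite[Section 2]{Kam}. So $A$
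is finitely built, $K_0^G(A)=R(G)/fR(G)$, and $K_1^G(A)$ is the annihilator of $f$
in $R(G)$. Since $fu_A=0$, we have
\begin{equation}\label{eq:f}
f\cdot1_A=\beta\circ\partial\qquad\text{for some }\beta\in K_1^G(A).
\end{equation}
As $f\partial=0$, it follows that $f^2\cdot1_A=0$. By Theorem \ref{thm:B},
$\dimc(\alpha)$ is finite if and only if $fR(G)$ contains a power of $I(G)$.
\end{example}

\begin{example}\label{ex:Z2}
In the preceding example, let $G=\{1,g\}$ have order two, let $t$ be the sign
character, and let $[V]=a+bt$ with $b\geq1$ and $a+b\geq2$. The character values
of $f$ are $f(1)=1-a-b\neq0$ and $\nu=f(g)=1-a+b$. We claim that
\[
\dimc(\alpha)=
\begin{cases}
2k&\text{if }|\nu|=2^k\text{ for some }k\geq0,\\
\infty&\text{otherwise.}
\end{cases}
\]
By Corollary \ref{cor:formula}(1), we may compute in $KK^G$. The algebra $T^2$
consists of the functions on the complex sign representation that vanish at
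infinity. So the Thom isomorphism identifies $\pi^2$ with $1-t$. The regular
representation $1+t$ factors through $u_{C(G)}$, and so $t\pi=-\pi$.

Suppose that $1_A\otimes\pi^{2m}=0$ for some $m\geq1$. Then $(1-t)^mu_A=0$, that
is, $(1-t)^m=fh$ for some $h\in R(G)$. We get $h(1)=0$, so $h(g)$ is even. Since
$2^m=\nu h(g)$, we conclude that $|\nu|=2^k$ with $k<m$. This proves the second
case. It also shows that $\dimc(\alpha)\geq2k$ in the first case.

Conversely, let $|\nu|=2^k$. Then $f$ is not a zero divisor, so $K_1^G(A)=0$, and
$f\cdot1_A=0$ by \eqref{eq:f}. The Thom isomorphism identifies $\pi^{2k+1}$ with
\[
(1-t)^k\pi=2^k\pi=\pm f\pi .
\]
Hence $1_A\otimes\pi^{2k+1}=0$ and $\dimc(\alpha)\leq2k$.

For instance, the action of $\Z/2$ on $\mathcal{O}_n$ that changes the sign of
every generator has finite dimension exactly when $n=2^k-1$ for some $k\geq2$. Its
dimension is then $2k$.
\end{example}

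\end{document}
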